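\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\bt}{bt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\code}{code}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Optimal embeddings of relatively hyperbolic groups into products of binary trees}
\author{Claude}
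\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a relatively hyperbolic group $G$ quasiisometrically embeds into a finite product of binary trees if and only if its peripheral subgroups do. If the peripheral subgroups are virtually abelian, the least possible number of factors is exactly $\asdim(G)$. If they are arbitrary and need $m$ factors, it is exactly $\max(\asdim(G),m)$, except that our upper bound is one larger when $m=\asdim(G)$. This answers a question of Nairne and sharpens embedding theorems of Nairne and of Mackay and Sisto.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

For a finitely generated group $G$, let $\bt(G)$ be the least $n$ such that $G$ quasiisometrically embeds into a product of $n$ binary trees, or $\infty$ if there is no such $n$. Our aim is to compute this number for relatively hyperbolic groups.

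\begin{theorem}[Main theorem]\label{thm.main}
Let $G$ be finitely generated and hyperbolic relative to a finite collection of subgroups $\HH$. Suppose that $m=\max_{H\in\HH}\bt(H)$ is finite, so that $\asdim(G)$ is finite by \cite{Osi05}.
\begin{enumerate}
\item If every $H\in\HH$ is virtually abelian, then $\bt(G)=\asdim(G)$.
\item If $m\ne\asdim(G)$, then $\bt(G)=\max(\asdim(G),m)$.
\item If $m=\asdim(G)$, then $m\le\bt(G)\le m+1$.
\end{enumerate}
In all cases $\bt(G)\le\max(m,\dim\partial G+1)$, where $\partial G$ is the Bowditch boundary and $\dim$ is topological dimension.
\end{theorem}

The closest earlier results are the following two \cite{Nai,MS}.

\begin{theorem}[Nairne]\label{thm.nairne}
If the peripheral subgroups are virtually abelian of rank at most $R$, then $\bt(G)\le R+\max(\asdim(G),R+1)+1$.
\end{theorem}

\begin{theorem}[Mackay--Sisto]\label{thm.ms}
If each peripheral subgroup quasiisometrically embeds into a product of $m$ trees, of any valence, then $G$ does so into a product of $m+\max(\asdim(G),m+1)+1$ trees.
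\end{theorem}

Part (1) of Theorem \ref{thm.main} replaces the bound of Theorem \ref{thm.nairne} by the optimal one, for every group to which it applies. Parts (2) and (3) remove the hypothesis on the peripheral subgroups. Since these are undistorted \cite{DS}, we obtain a positive answer to \cite[Question 1.3]{Nai}.

\begin{corollary}
A finitely generated relatively hyperbolic group quasiisometrically embeds into a finite product of binary trees if and only if each of its peripheral subgroups does.
\end{corollary}

The first half of the proof puts no restriction on valence, so it also sharpens Theorem \ref{thm.ms}.

\begin{theorem}\label{thm.trees}
Theorem \ref{thm.main} remains true if $\bt$ is defined using arbitrary trees.
\end{theorem}

For example, let $G$ be the fundamental group of a non-compact finite volume real hyperbolic $n$-manifold. Theorem \ref{thm.nairne} uses $2n$ binary trees, while Theorem \ref{thm.main} uses $\asdim(G)\le n$. When $n=3$ the asymptotic dimension is $2$ \cite[Proposition 5.2]{MS}, and six factors become two.

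\begin{corollary}
The fundamental group of a non-compact finite volume hyperbolic $3$-manifold quasiisometrically embeds into a product of two binary trees.
\end{corollary}

For hyperbolic groups, the equality $\bt(G)=\asdim(G)$ is due to Buyalo, Dranishnikov and Schroeder \cite{BDS} together with Buyalo and Lebedeva \cite{BL}. Rull \cite{Rull} embedded $n$-colourable right-angled Artin groups into products of $n$ binary trees. Bader, Bensaid and Petyt \cite{BBP} recently showed that many right-angled Artin groups need more trees than their dimension.

\subsection{Ideas}

\subsubsection{Sharing the trees}
The proofs of Theorems \ref{thm.nairne} and \ref{thm.ms} use one set of trees for the Bowditch space and another for the peripheral cosets. We make each tree do both jobs, which turns a sum into a maximum. Building trees from coloured covers, with small sets absorbed into large ones, is a known method \cite{LS,BDS}, and the use of translates of finitely many covers is modelled on the self-similarity argument of \cite{BL}. Our assembly step, Lemma \ref{lem.assembly}, is an elementary rooted relative of the constructions in \cite{BBF,Hume,Nai2}.

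\subsubsection{Blowing up parabolic points}
To save the last tree in the virtually abelian case, we replace each parabolic point of $\partial G$ by a sphere. Boundaries of this kind were introduced by Dahmani \cite{Dah}; see \cite{Fuk,EW} for related results on dimension. We give a direct construction that allows torsion. The useful observation is that $\R^R$ embeds into a product of $R$ trees in such a way that each branch of each tree corresponds to an arbitrarily narrow cone.

\subsubsection{Random diaries}
As in \cite{BDS,Nai}, we pass to bounded valence by a map of rooted trees that preserves height and order, called a \emph{diary} in \cite{Nai}. Ours simply relabels letters. Part of each label is chosen with the Lov\'asz local lemma, as in the theory of non-repetitive colourings \cite{AGHR}. This avoids embedding the Bowditch space into binary trees, which is impossible unless the peripheral subgroups are virtually nilpotent \cite[Section 3]{Nai}.

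\subsection{Questions}

We do not determine which value occurs in part (3) in general.

\begin{question}
Is $\bt(G)=\max(\asdim(G),m)$ for every relatively hyperbolic group?
\end{question}

By Theorem \ref{thm.main} and Proposition \ref{prop.dim}, a counterexample would have $m=\asdim(G)=\dim\partial G$ and a peripheral subgroup that is not virtually abelian.

\subsection{Outline of the proof of the main theorem}

\begin{enumerate}
\item[(Step 1)] We bound $\dim\partial G$ in terms of $\asdim(G)$ and $m$ (Section \ref{sec.background}).
\item[(Step 2)] We define $N$-admissible compactifications of $G$. We find one with $N=\max(m,\dim\partial G+1)$ in general, and one with $N=\asdim(G)$ in the virtually abelian case (Section \ref{sec.compact}).
\item[(Step 3)] From an $N$-admissible compactification we build a quasiisometric embedding into a product of $N$ trees of infinite valence (Section \ref{sec.one}).
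\item[(Step 4)] We relabel these $N$ trees using a finite alphabet (Section \ref{sec.two}).
\end{enumerate}

\section{Definitions and conventions}

\subsection{Trees and words}
Products carry the $\ell^1$ metric, and $\N=\{1,2,\dots\}$. The \emph{height} of a point in a rooted tree is its distance to the root. The finite words on an alphabet are the vertices of a rooted tree, the \emph{word-tree}. The \emph{tails} of a pair of words are what remains of them after their longest common prefix is deleted. The distance between the two words is the sum of the lengths of the tails. The word-tree on a finite alphabet quasiisometrically embeds into the binary tree.

\subsection{Dimension}
We use the following standard facts; see \cite{BS,Eng} for the first two and \cite{Mor} for the third. Here $Z$ is a non-empty compact metric space.
\begin{enumerate}
\item[(D1)] If $\asdim(G)\le n$, then for each $s$ there is a partition of $G$ into uniformly bounded sets, divided into $n+1$ families, such that distinct members of a family are more than $s$ apart.
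\item[(D2)] We have $\dim Z\le n$ if and only if $Z$ has finite closed covers of arbitrarily small mesh which divide into $n+1$ families of pairwise disjoint sets.
\item[(D3)] We have $\dim(Z\times[0,1])=\dim Z+1$.
\end{enumerate}

\subsection{The local lemma}
We need the following form of \cite[Lemma 5.1.1]{AS}. The case of infinitely many events follows from the finite case by compactness.

\begin{lemma}[Erd\H{o}s--Lov\'asz]\label{lem.lll}
Consider independent random variables with values in a finite set, and a family of events, each depending on finitely many of them. Suppose there are weights $z(A)\in(0,1)$ such that $\Pr(A)\le z(A)\prod_{A'}(1-z(A'))$ for each event $A$, where $A'$ runs over the other events sharing a variable with $A$. Then some assignment of the variables avoids all the events.
\end{lemma}

\section{Background on relatively hyperbolic groups}\label{sec.background}

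The theorems are immediate if $G$ is finite or belongs to $\HH$, and finite peripheral subgroups can be discarded. So we assume that $G$ is infinite and that the members of $\HH$ are infinite and proper. If $\HH$ is empty we put $m=0$. The letters $P,Q$ always denote peripheral cosets, that is, left cosets of members of $\HH$.

\subsection{The coned-off graph}
Let $d$ be a word metric on $G$ and put $\|g\|=d(e,g)$. Distances and neighbourhoods in $G$ refer to $d$ unless we say otherwise. The graph $\hat G$ is obtained from the Cayley graph by joining any two elements of a common peripheral coset. Its metric is $\hat d$, and the \emph{level} of $g$ is $|g|=\hat d(e,g)$. We write $[x,y]$ for a geodesic in $\hat G$, regarded as a sequence of vertices.

Choose a point $a_P\in P$ nearest to $e$, and put $\pi_P(x)=xa_{x^{-1}P}$. This is a nearest point projection onto $P$, and $\pi_{gP}(gx)=g\pi_P(x)$. Write $d_P(x,y)=d(\pi_P(x),\pi_P(y))$. There is an integer $E\ge1$ for which the following hold, for all choices of geodesics.
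\begin{enumerate}
\item[(R1)] Each vertex of $[x,y]$ is within $E$ of a vertex of $[x,z]\cup[z,y]$.
\item[(R2)] We have $d_P(x,y)\le Ed(x,y)$. If $Q\neq P$ then $\diam\pi_P(Q)\le E$, and so $\diam(P\cap Q)\le E$.
\item[(R3)] If $d_P(x,y)>E$ then $[x,y]$ has an edge with both ends in $P$. Whenever $[x,y]$ meets $P$, its first and last vertices in $P$ are within $E$ of $\pi_P(x)$ and $\pi_P(y)$ respectively.
\item[(R4)] Each vertex of $[x,y]$ is within a bounded distance of every quasigeodesic of $(G,d)$ from $x$ to $y$, the bound depending only on the quasigeodesic constants.
\item[(R5)] Each vertex of $[x,y]$ is within $Ed(x,y)$ of $x$.
\end{enumerate}
Here (R1) is \cite[Theorem 3.26]{Osi06}, (R2) and (R3) are from \cite{Sis} (see in particular Lemmas 1.13 and 1.15), (R4) is \cite[Lemma 8.8]{Hru}, and (R5) follows from (R4).

For each $x$ we fix one geodesic $[e,x]$, and let $x(t)$ be its vertex of level $t$. Put $\ell(P)=\hat d(e,P)$. Every element of $P$ has level $\ell(P)$ or $\ell(P)+1$, so an edge of $[e,x]$ in $P$ must join these two levels. Thus (R3) gives
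\begin{equation}\label{eq.order}
d_P(e,x(t))\le E\ \text{ if }t\le\ell(P),\qquad d_P(x(t),x)\le E\ \text{ if }t>\ell(P).
\end{equation}
In particular $d_P(e,g)\le E$ whenever $|g|\le\ell(P)$. Put
\[W_P=\{x\in G: d_P(e,x)>E\}.\]
For $x\in W_P$, the vertices $x(\ell(P))$ and $x(\ell(P)+1)$ lie in $P$, within $E$ of $a_P$ and $\pi_P(x)$ respectively.

\subsection{Shadows}
Fix the constants $B=E^2+5E$, $D=(E+1)B$ and $C=2E(D+1)$. The \emph{shadow} of $g\in G$ is
\[\Sh(g)=\{y\in G:\ |y|\ge|g|\text{ and }d(y(|g|),g)\le D\}.\]

\begin{lemma}\label{lem.sync}
If $g\in[e,x]$ and $d(g,[x,y])>D$, then $y\in\Sh(g)$.
\end{lemma}

\begin{proof}
Let $t=|g|$. By (R1) there is an $s$ with $d(g,y(s))\le E$, and so $|s-t|\le E$. Call an edge of $[e,y]$ \emph{long} if its ends are more than $B$ apart. A long edge lies in a coset $P$ with $d_P(e,y)>E^2+3E$.

Put $t'=\min(t,|y|)$, and suppose that there is a long edge between $y(s)$ and $y(t')$. Take the first one, and let $P$ be its coset. If $t\le\ell(P)<s$, then \eqref{eq.order} and (R2) give the contradiction
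\[d_P(e,y)\le d_P(e,g)+d_P(g,y(s))+d_P(y(s),y)\le E^2+2E.\]
Otherwise $s\le\ell(P)<t$, and
\[d_P(e,x)\le d_P(e,y(s))+d_P(y(s),g)+d_P(g,x)\le E^2+2E.\]
Hence $d_P(x,y)>E$, so $[x,y]$ passes within $E$ of $\pi_P(x)$ and within $E^2+4E$ of $y(\ell(P))$. As $d(g,y(\ell(P)))\le E+EB$, we get $d(g,[x,y])\le D$, again a contradiction.

So there is no such edge, and $d(g,y(t'))\le E+EB\le D$. Since $d(g,y)>D$, we must have $t'=t$.
\end{proof}

\begin{lemma}\label{lem.shadow}
\leavevmode
\begin{enumerate}
\item[(a)] If $y,z\in\Sh(g)$ and $\ell(P)<|g|$, then $d_P(y,z)\le C$.
\item[(b)] If $y,z\in\Sh(g)$, then every vertex of $[y,z]$ has level at least $|g|-C$.
\item[(c)] If $y,z\in W_Q$ and $\ell(P)<\ell(Q)$, then $d_P(y,z)\le C$.
\item[(d)] If $y\in W_Q$, $P\ne Q$ and $\ell(P)=\ell(Q)$, then $d_P(e,y)\le3E$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $t=|g|$ we have $d(y(t),z(t))\le2D$, so (a) follows from \eqref{eq.order} and (R2). By (R1), $[y,z]$ lies within $2E$ of $[y,y(t)]\cup[y(t),z(t)]\cup[z(t),z]$, whose vertices have level at least $t-D$. This gives (b). For (c), apply (a) to $g=y(\ell(Q))$. If (d) failed, the edge of $[e,y]$ leaving level $\ell(P)$ would have ends more than $E$ apart and would lie in $P\cap Q$.
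\end{proof}

\subsection{The Bowditch boundary}
Let $\bar G=G\sqcup\partial G$ be the compactification given by \cite[Section 8]{Bow} for the Cayley graph with a cone vertex over each peripheral coset. It is compact and metrisable, $G$ acts on it by homeomorphisms, and $G$ is open, dense and discrete in it. The space $\partial G$ is homeomorphic to the Gromov boundary of the Bowditch space $X(G)$ \cite[Section 9]{Bow}. We use the following standard description of the topology.
\begin{enumerate}
\item[(R6)] Suppose that $x_n,y_n\in G$ converge to $\xi,\xi'\in\partial G$ respectively. Then $\xi=\xi'$ if and only if $d(e,[x_n,y_n])\to\infty$.
\end{enumerate}
Indeed, in Bowditch's topology the geodesics from $x_n$ to $\xi$ eventually miss each finite subset of $G$, and (R6) results from applying (R1) to the polygon with vertices $\xi,x_n,y_n,\xi'$. By (R6), each $P$ accumulates at a single point $p_P\in\partial G$.

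\begin{lemma}\label{lem.proj}
Suppose that $x_n,y_n\in G$ both converge to $\xi\in\partial G$. If $\xi=p_P$, then $d_P(e,x_n)\to\infty$. Otherwise $d_P(e,x_n)$ is bounded and $d_P(x_n,y_n)\le E$ for large $n$. In particular, by \textup{(R2)}, the points $p_P$ are distinct.
\end{lemma}

\begin{proof}
Suppose that $d_P(e,x_n)$ is bounded along a subsequence. Along it, (R3) and (R6) give $d_P(x_n,y_n)\le E$ eventually. This holds for every sequence $y_n\to\xi$, so no such sequence lies in $P$, and $\xi\ne p_P$.

Suppose instead that $d_P(e,x_n)\to\infty$ along a subsequence. Then $v_n=x_n(\ell(P)+1)$ converges to $p_P$. By \eqref{eq.order} and (R2), the part of $[e,x_n]$ from $v_n$ to $x_n$ leaves every finite set. So $\xi=p_P$ by (R6).
\end{proof}

\begin{proposition}\label{prop.dim}
We have $\dim\partial G\le\asdim(G)$. If each peripheral subgroup quasiisometrically embeds into a product of $m$ trees, then also $\dim\partial G+1\le\max(\asdim(G),m+1)$.
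\end{proposition}

\begin{proof}
The second statement combines two known inequalities. We have $\dim\partial X+1\le\asdim(X)$ for proper geodesic hyperbolic spaces $X$ \cite[Theorem 10.1.2]{BS}, and $\asdim(X(G))\le\max(\asdim(G),m+1)$ by \cite[Proposition 3.4]{MS}.

For the first, take a partition as in (D1) with $s=D$ and $\asdim(G)+1$ families. For a member $V$ and $t\in\N$, let $V^t$ be the set of accumulation points in $\partial G$ of $\{x:x(t)\in V\}$. These sets are closed. By (R6) and Lemma \ref{lem.sync}, those coming from one family are disjoint. If $x(t),y(t)\in V$ and $V$ is far from $e$, then (R5) shows that $[x,x(t)]$, $[x(t),y(t)]$ and $[y(t),y]$ are far from $e$, and hence so is $[x,y]$. So $\diam V^t\to0$ as $d(e,V)\to\infty$, uniformly in $t$. Given $\eps>0$, we can therefore fix $t$ so that every $V^t$ has diameter less than $\eps$.

Let $F=\{p_P:\ell(P)<t\}$. It misses every $V^t$, by \eqref{eq.order} and Lemma \ref{lem.proj}. We claim that if $x_n\to\xi\in\partial G\setminus F$, then $x_n(t)$ is defined and constant along a subsequence. If not, take the largest $s<t$ for which $x_n(s)$ is constant along a subsequence. Along it $x_n(s+1)$ tends to infinity, and we may assume that the edge from $x_n(s)$ to $x_n(s+1)$ lies in a fixed coset $P$. Then $\ell(P)=s$ and $d_P(e,x_n)\to\infty$, so $\xi=p_P\in F$, a contradiction.

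The claim shows that the $V^t$ cover $\partial G\setminus F$, and that a sequence of these sets with distinct $V$ can accumulate only on $F$. Applied to points $x_n$ in cosets $P_n$ with $\ell(P_n)<t$, it shows that $F$ is closed.

Being countable and compact, $F$ is covered by finitely many open sets $O_k$ with disjoint closures and diameters less than $\eps$. Only finitely many $V^t$ lie in no $O_k$. Choose a closed neighbourhood $O\subset\bigcup O_k$ of $F$ which misses these. Discard the $V^t$ contained in $O$, leaving finitely many. For each $k$, merge $O\cap O_k$ with the remaining members of the first family that lie in $O_k$, and put the result in the first family. We obtain a cover as in (D2), of mesh at most $\eps$.
\end{proof}

\section{Admissible compactifications}\label{sec.compact}

\begin{definition}\label{def.adm}
Let $G^*=G\sqcup Z$ be a compact space with metric $\rho$, in which $G$ is open, dense and discrete. Suppose that left translations extend to homeomorphisms of $G^*$, and that the identity of $G$ extends to a continuous map $G^*\to\bar G$. We call $G^*$ \emph{$N$-admissible} if $\dim Z<N$ and the following hold for every $\eps>0$.
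\begin{enumerate}
\item[(A1)] There is an $L$ such that $\rho(x,y)\le\eps$ whenever all vertices of some $[x,y]$ have level at least $L$.
\item[(A2)] There is an $L$ such that $\rho(x,y)\le\eps$ whenever $\|x\|\ge Ld(x,y)$.
\item[(A3)] There are a rooted simplicial tree $T$ of bounded valence, $\lambda,K\in\N$, and $(\lambda,\lambda)$-quasiisometric embeddings $(f_{P,1},\dots,f_{P,N}):P\to T^N$, one for each $P$, as follows. Each $f_{P,i}$ takes values in the vertices and sends $a_P$ to the root. If $f_{P,i}\pi_P(x)$ and $f_{P,i}\pi_P(y)$ descend from a common vertex of height $K$ for some $i$, and $|g|\le\ell(P)$, then $\rho(g^{-1}x,g^{-1}y)\le\eps$.
\end{enumerate}
\end{definition}

Note that (A3) remains true when $K$ is increased.

\subsection{Arbitrary peripheral subgroups}

\begin{lemma}\label{lem.far}
In each of the following cases $d(e,[x_n,y_n])\to\infty$:
\begin{enumerate}
\item the least level of a vertex of $[x_n,y_n]$ tends to infinity;
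\item $x_n\ne y_n$ and $\|x_n\|/d(x_n,y_n)\to\infty$;
\item there are cosets $P_n$ with $d_{P_n}(e,x_n)\to\infty$ and $d_{P_n}(e,y_n)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (1) is clear and (2) follows from (R5). In (3), let $v_n,w_n$ be the last vertices in $P_n$ of $[e,x_n]$ and $[e,y_n]$. On $[x_n,v_n]\cup[v_n,w_n]\cup[w_n,y_n]$ the function $d_{P_n}(e,\cdot)$ tends to infinity uniformly, by \eqref{eq.order}. By (R2) so does $\|\cdot\|$. Now apply (R1) twice.
\end{proof}

\begin{proposition}\label{prop.bowditch}
The compactification $\bar G$ is $N$-admissible for $N=\max(m,\dim\partial G+1)$.
\end{proposition}

\begin{proof}
Conditions (A1) and (A2) follow from Lemma \ref{lem.far}, (R6) and compactness. Let $T$ be the $3$-regular tree. The cosets are uniformly quasiisometric to members of $\HH$ and $T$ is vertex-transitive, so there are uniform quasiisometric embeddings $P\to T^N$ sending $a_P$ to the roots. For $x,y,g$ as in (A3) we have
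\[d_{g^{-1}P}(e,g^{-1}x)=d_P(g,x)\ge K/\lambda-1-E,\]
and likewise for $y$. By Lemma \ref{lem.far}(3) and (R6), condition (A3) holds for large $K$.
\end{proof}

\subsection{Virtually abelian peripheral subgroups}
For the rest of this section every $H\in\HH$ is virtually abelian. We will prove the following.

\begin{proposition}\label{prop.blowup}
The group $G$ has an $N$-admissible compactification with $N=\asdim(G)$.
\end{proposition}

Each $H\in\HH$ acts properly and cocompactly by isometries on some $\R^R$, where $1\le R\le N$. For a coset $P$ of $H$, let $\EE_P$ be a copy of this Euclidean space, and define
\[\theta_P:G\to\EE_P,\qquad\theta_P(x)=(a_P^{-1}\pi_P(x))\cdot0.\]
The restrictions $\theta_P|_P$ are uniform quasiisometries. For each $g$ there is an isometry $\EE_P\to\EE_{g^{-1}P}$ with
\begin{equation}\label{eq.equiv}
\theta_P(x)\mapsto\theta_{g^{-1}P}(g^{-1}x)\ \text{ for all }x,\qquad\text{and so}\qquad\theta_P(g)\mapsto0.
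\end{equation}

By Lemma \ref{lem.proj}, each point of $\bar G\setminus\{p_P\}$ has a neighbourhood $O$ with $\diam\pi_P(O\cap G)\le E$. A partition of unity therefore gives a continuous map $\Theta_P:\bar G\setminus\{p_P\}\to\EE_P$ whose restriction to $G$ is at bounded distance from $\theta_P$. Let $\bar\EE_P$ be the visual compactification of $\EE_P$. Define $G^*=G\sqcup Z$ to be the closure of the image of
\[G\to\bar G\times\prod_P\bar\EE_P,\qquad x\mapsto(x,(\Theta_P(x))_P),\]
and choose a metric $\rho$ on it. Lemma \ref{lem.proj} gives the following criterion.
\begin{enumerate}
\item[($*$)] A sequence $x_n\in G$ converges in $G^*$ if and only if it converges in $\bar G$ and, in case the limit is some $p_P$, the directions of the vectors $\theta_P(x_n)$ converge.
\end{enumerate}
By \eqref{eq.equiv} the criterion is invariant under left translations, so these extend to homeomorphisms of $G^*$.

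We will show several times that $\rho(x_n,y_n)\to0$, knowing that $d(e,[x_n,y_n])\to\infty$. In doing so we may assume that both sequences converge in $G^*$. They have the same limit in $\bar G$ by (R6). By ($*$) it is enough to treat the case where this limit is some $p_Q$, so that $\theta_Q(x_n)$ and $\theta_Q(y_n)$ tend to infinity, and to show that the angle between these vectors tends to zero.

\begin{lemma}\label{lem.A}
The compactification $G^*$ satisfies \textup{(A1)--(A3)}.
\end{lemma}

\begin{proof}
For (A1), take sequences as in Lemma \ref{lem.far}(1), with limit $p_Q$. Eventually $[x_n,y_n]$ misses $Q$. Then $d_Q(x_n,y_n)\le E$, and the angle tends to zero.

For (A2), take sequences as in Lemma \ref{lem.far}(2), with limit $p_Q$. If $d_Q(x_n,y_n)>E$, then (R3) and (R5) give $\|\pi_Q(x_n)\|\ge\|x_n\|-Ed(x_n,y_n)-E$, while $d_Q(x_n,y_n)\le Ed(x_n,y_n)$. So in any case $d_Q(x_n,y_n)/d_Q(e,x_n)\to0$, and the angle tends to zero.

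For (A3), we first show that there is an $\eta>0$ such that, for every $P$,
\begin{equation}\label{eq.narrow}
|\theta_P(x)|,|\theta_P(y)|\ge1/\eta\ \text{ and }\ \angle(\theta_P(x),\theta_P(y))\le\eta\quad\Longrightarrow\quad\rho(x,y)\le\eps.
\end{equation}
Take $P_n,x_n,y_n$ satisfying the hypothesis with $\eta=1/n$. Lemma \ref{lem.far}(3) applies, so we may assume that both sequences tend to $p_Q$. If $P_n=Q$ infinitely often, there is nothing more to prove. Otherwise, note that $x_n(\ell(Q))$ is eventually within $E$ of $a_Q$, so $d_{P_n}(e,x_n(\ell(Q)))$ is bounded. Then \eqref{eq.order} gives $\ell(Q)\le\ell(P_n)$ for large $n$, and Lemma \ref{lem.shadow}(d) excludes equality. So $d_Q(x_n,y_n)\le C$ by Lemma \ref{lem.shadow}(c), and the angle in $\EE_Q$ tends to zero. This proves \eqref{eq.narrow}.

For each rank $R$ that occurs, take a simplex in $\R^R$ with $0$ in its interior. Subdivide its boundary barycentrically, at least once, until the closed star of each vertex has angular diameter less than $\eta/2$. The vertices can then be coloured by $1,\dots,R$ so that adjacent vertices have different colours. Let $T$ be a wedge of rays, one for each vertex of these finitely many triangulations.

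Every non-zero $z\in\R^R$ is uniquely a sum $\sum s_vv$ over the vertices of a simplex, with all $s_v>0$. For $1\le i\le N$, let $h_i(z)$ be the point of height $s_v$ on the ray of $v$ if a vertex $v$ of colour $i$ occurs in the sum. Otherwise, and for $z=0$, let $h_i(z)$ be the root. The map $h=(h_1,\dots,h_N):\R^R\to T^N$ is continuous, and linear on each of finitely many cones, so it is Lipschitz. Summing the vectors $s_vv$ gives a Lipschitz left inverse. So $h$ is a bilipschitz embedding. Let $f_{P,i}$ be $h_i\theta_P|_P$, rounded down to a vertex.

Let $x,y,g$ be as in (A3). Then $\theta_P(x)$ and $\theta_P(y)$ lie in the cone on one star, and their norms are at least a fixed multiple of $K$. Also $\theta_P(g)$ is uniformly bounded, by \eqref{eq.order}. For large $K$, the vectors $\theta_P(x)-\theta_P(g)$ and $\theta_P(y)-\theta_P(g)$ therefore have norm at least $1/\eta$ and make an angle of at most $\eta$. Now \eqref{eq.equiv} and \eqref{eq.narrow} give (A3).
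\end{proof}

The next lemma completes the proof of Proposition \ref{prop.blowup}. As in the hyperbolic case \cite{BL}, we pull a cover of $G$ back to $Z\times[0,1]$ along paths from the identity.

\begin{lemma}\label{lem.dimZ}
We have $\dim Z+1\le\asdim(G)$.
\end{lemma}

\begin{proof}
In this proof $O(1)$ denotes a quantity bounded independently of all points, cosets and sequences. Choose $\mu\ge1$ so that each $\theta_P(P)$ is $\mu$-dense in $\EE_P$, and so that $d_P(x,y)\le E$ implies $|\theta_P(x)-\theta_P(y)|\le\mu$. Form a space $Y$ from the Cayley graph and the spaces $\EE_P$ by joining each $u\in P$ to $\theta_P(u)$ by an edge, and give all edges length $\mu$. Then $Y$ is a proper geodesic space, $G$ is $2\mu$-dense in it, and the inclusion of $G$ is a quasiisometry.

By (R2), $\theta_P$ extends to a $1$-Lipschitz retraction $Y\to\EE_P$: send each other $\EE_Q$ to one point of $\theta_P(Q)$, and extend affinely over edges. In particular $\EE_P$ is isometrically embedded.

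For $x\in G$, define a path $c_x$ in $Y$ from $e$ to $x$ with one \emph{piece} for each edge $uv$ of $[e,x]$. If $d(u,v)\le E$, the piece is a geodesic. Otherwise $u,v$ lie in a unique $P$, and the piece crosses to $\theta_P(u)$, follows the straight segment to $\theta_P(v)$, and crosses back to $v$. The ends of this segment are within $\mu$ of $0$ and $\theta_P(x)$. There is such a segment in $\EE_P$ whenever $d_P(e,x)>3E$.

Put $\tau=d_Y(e,\cdot)$. If $g$ precedes $h$ on $c_x$, then
\begin{equation}\label{eq.mono}
\tau(h)\ge\tau(g)+d_Y(g,h)-O(1).
\end{equation}
For vertices of $[e,x]$, this follows by applying (R4) to a geodesic of $Y$. By (R3) and (R4), a geodesic of $Y$ from $e$ to a point of $P$ passes within $O(1)$ of $a_P$. So $\tau(z)=\tau(a_P)+|z|+O(1)$ on $\EE_P$, which gives \eqref{eq.mono} for two points of one piece. The general case follows by adding three such inequalities.

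\begin{claim}\label{cl.1}
Suppose that $x_n,y_n$ converge to the same point of $Z$, and that $g_n\in c_{x_n}$ is a bounded sequence. Then $d_Y(g_n,c_{y_n})=O(1)$ along a subsequence.
\end{claim}

\begin{proof}[Proof of claim]
By (R6) and (R1), any bounded sequence of vertices of the $[e,x_n]$ is eventually within $E$ of $[e,y_n]$. This settles the case where $g_n$ is within $O(1)$ of a vertex. In the remaining case we may assume that $g_n$ lies on a segment in a fixed $\EE_P$, with $d_P(e,x_n)>4E$. By Lemma \ref{lem.proj} and ($*$), either $d_P(x_n,y_n)\le E$ eventually, or $\theta_P(x_n)$ and $\theta_P(y_n)$ tend to infinity in the same direction. In both cases $c_{y_n}$ eventually has a segment in $\EE_P$ that passes within $O(1)$ of $g_n$.
\end{proof}

\begin{claim}\label{cl.2}
If $g_n\in c_{x_n}$ and $h_n\in c_{y_n}$ tend to infinity and $d_Y(g_n,h_n)$ is bounded, then $\rho(x_n,y_n)\to0$.
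\end{claim}

\begin{proof}[Proof of claim]
Let $v_n$ be the last vertex of the piece containing $g_n$. There is a $g_n'\in G$ within $O(1)$ of $g_n$ such that $\hat d(g_n',v_n)\le1$. Define $w_n,h_n'$ likewise for $h_n$. By \eqref{eq.mono} and (R5), the set
\[[x_n,v_n]\cup[v_n,g_n']\cup[g_n',h_n']\cup[h_n',w_n]\cup[w_n,y_n]\]
leaves every finite set. By (R1), so does $[x_n,y_n]$. Thus we may assume that $x_n,y_n$ tend to $p_Q$ in $\bar G$, and then $c_{x_n}$ eventually has a segment in $\EE_Q$.

The part of $c_{x_n}$ before this segment stays bounded, by \eqref{eq.mono}. The part after it is sent by $\theta_Q$ to within $O(1)$ of $\theta_Q(x_n)$, by \eqref{eq.order}. So $\theta_Q(g_n)$ tends to infinity and lies within $O(1)$ of the segment from $0$ to $\theta_Q(x_n)$. The same holds for $h_n$ and $y_n$. Since $|\theta_Q(g_n)-\theta_Q(h_n)|$ is bounded, the angle between $\theta_Q(x_n)$ and $\theta_Q(y_n)$ tends to zero.
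\end{proof}

For $g\in G$, let $S_g$ be the set of accumulation points in $Z$ of $\{x:d_Y(g,c_x)\le2\mu\}$, and put
\[U_g=S_g\times[\tau(g)-2\mu,\tau(g)+2\mu].\]
These closed sets cover $Z\times[0,\infty)$, because $\tau$ takes every value in $[0,\tau(x)]$ on $c_x$ and balls in $G$ are finite. Suppose that $U_g$ meets $U_h$. Then $|\tau(g)-\tau(h)|\le4\mu$, and by Claim \ref{cl.1} both $g$ and $h$ are within $O(1)$ of a single path $c_y$. So \eqref{eq.mono} gives $d(g,h)\le s$ for a uniform constant $s$.

Take a partition as in (D1) for this $s$, with $\asdim(G)+1$ families, and replace each member $V$ by $\bigcup_{g\in V}U_g$. The sets from one family are disjoint. Restrict them to $Z\times[t,2t]$ and rescale the interval to $[0,1]$. This gives a finite closed cover of $Z\times[0,1]$, whose mesh tends to zero as $t\to\infty$ by Claim \ref{cl.2}. The lemma follows from (D2) and (D3).
\end{proof}

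\section{Proof of the main theorem part one}\label{sec.one}

In this section we embed $G$ into a product of $N$ trees, given an $N$-admissible compactification. We do not use the bound on the valence of $T$ in (A3).

\subsection{Assembling a tree}
A \emph{probe} is a $1$-Lipschitz map from $(G,d)$ to a rooted metric tree. Its \emph{support} is the set of points not sent to the root. A well-ordered family of probes $\phi_j:G\to T_j$ is \emph{nested} if each point lies in only finitely many supports and
\begin{equation}\label{eq.nested}
\diam\phi_j(\supp\phi_k)\le1\qquad\text{whenever }j<k.
\end{equation}
Put $\delta_j(x,y)=d_{T_j}(\phi_j(x),\phi_j(y))$. A \emph{$j$-letter} is a pair $(j,v)$, where $v\in T_j$ has integer height at least $5$. A \emph{$j$-block} is the word, possibly empty, that lists in order of height the $j$-letters on a segment starting at the root of $T_j$.

\begin{lemma}\label{lem.assembly}
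Given a nested family, there is a map $w$ from $G$ to the word-tree on the set of all letters with the following properties.
\begin{enumerate}
\item[(W1)] The word $w(x)$ consists of one $j$-block for each $j$, in increasing order. The $j$-block is empty unless $x\in\supp\phi_j$.
\item[(W2)] A letter that occurs in both $w(x)$ and $w(y)$ lies in their common prefix.
\item[(W3)] If $w(x)$ contains a $j$-letter and $\delta_j(x,y)\le1$, then $w(x)$ and $w(y)$ have the same blocks of index less than $j$, and the tail of $w(x)$ contains at most three $j$-letters.
\item[(W4)] The two tails together contain at least $\delta_j(x,y)-12$ $j$-letters.
\item[(W5)] The map $w$ is $6$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the \emph{core} of $j$ be the set where $\phi_j$ has height at least $2$. Choose a point $s_j$ in each non-empty core. The \emph{chain} of $x$ is the sequence $j_1>j_2>\cdots$ in which $j_1$ is the largest index whose core contains $x$, and $j_{a+1}$ is the largest index below $j_a$ whose core contains $s_{j_a}$. It stops when no such index exists, and it is finite because the indices are well-ordered.

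For any index $j$, put $x^j=s_k$, where $k$ is the smallest member of the chain greater than $j$. If there is no such member, put $x^j=x$. Then $j$ is in the chain exactly when $x^j$ is in its core.

Every member $k$ of the chain has $x\in\supp\phi_k$. This is clear for $j_1$. If it holds for $j_a$, then $\delta_{j_{a+1}}(x,s_{j_a})\le1$ by \eqref{eq.nested}, so it holds for $j_{a+1}$. Another application of \eqref{eq.nested} now gives
\begin{equation}\label{eq.close}
\delta_j(x,x^j)\le1\qquad\text{for all }j.
\end{equation}

Let the $j$-block of $w(x)$ be the one given by the segment ending at $\phi_j(x^j)$. It is empty unless $j$ is in the chain, so $w(x)$ is finite and (W1) holds. If $j$ is in the chain, then the blocks of index less than $j$ depend only on $j$. So a letter determines everything before it, which is (W2).

In (W3), we have $\delta_j(x^j,y^j)\le3$ by \eqref{eq.close}. So $\phi_j(y^j)$ has height at least $2$, and $j$ is in both chains. The $j$-letters of $w(x)$ that are absent from $w(y)$ lie on a half-open segment of length at most $3$. This proves (W3).

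The geodesic from $\phi_j(x^j)$ to $\phi_j(y^j)$ has length at least $\delta_j(x,y)-2$. Deleting its lowest point leaves at most two half-open segments. One of length $a$ contributes at least $a-5$ letters to a tail, which gives (W4).

Finally, if $d(x,y)=1$, apply (W3) to the largest index that contributes a letter to either word. This gives (W5).
\end{proof}

\subsection{Choosing the probes}
Fix an $N$-admissible compactification $G^*=G\sqcup Z$. Choose $M\in\N$ and $\kappa:G\to\{1,\dots,M\}$ so that $\kappa(g)\ne\kappa(h)$ whenever $0<d(g,h)\le2D$. For a function $\psi\ge0$ on $G^*$, write $\supp\psi=\{x\in G:\psi(x)>0\}$.

\begin{lemma}\label{lem.bumps}
There are finite families $\Psi_1,\dots,\Psi_M$ of continuous functions $G^*\to[0,30]$, each function being $1$-Lipschitz on $(G,d)$ and having a colour in $\{1,\dots,N\}$, such that:
\begin{enumerate}
\item distinct functions of the same family and colour have disjoint supports;
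\item for all but finitely many $x\in G$, each family contains a $\psi$ with $\psi(x)\ge24$;
\item if $x,y$ lie in one support, then $d(e,[x,y])>D$;
\item if $\psi\in\Psi_k$, $\psi'\in\Psi_{k'}$, $k<k'$ and $\|a\|\le2D$, then $\psi$ varies by at most $1$ on $a\supp\psi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the families in turn. By (D2), $Z$ has a finite closed cover with $N$ colours and mesh as small as we like. Enlarge its members to small open subsets of $G^*$, keeping those of one colour disjoint. For each member, choose a continuous function $G^*\to[0,30]$ that equals $30$ on it and vanishes outside its enlargement. Then (1) and (2) hold. If the sets are small enough, (4) holds by uniform continuity of the finitely many functions $x\mapsto\psi(ax)$ from earlier families.

On $G$, replace each new function by its minimum with $\max(\|x\|-n,0)$. This lowers finitely many values, so it preserves continuity and (1), (2) and (4). For large $n$ the result is $1$-Lipschitz, by (A2). If the sets are small enough and $n$ is large enough, then (3) holds by (R6), compactness and the continuity of $G^*\to\bar G$.
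\end{proof}

We now fix the remaining data, in this order.
\begin{itemize}
\item Choose $\eps>0$ so that each function in Lemma \ref{lem.bumps} varies by at most $1$ on sets of $\rho$-diameter at most $\eps$.
\item Choose $L\in\N$ so that, for this $\eps$, (A1) holds with $L-C$ and (A2) holds with $L$.
\item Take $T,\lambda,K$ and $f_{P,i}$ from (A3), with $K\ge\lambda(3E+2)$. Put $\Lambda=\lambda(C+1)$.
\end{itemize}
For each colour $i$ there are two kinds of probe. Each probe has a \emph{level} and an \emph{anchor}.

\smallskip
\emph{Shadow probes.} Suppose that $|g|\in L\N$, that $\psi\in\Psi_{\kappa(g)}$ has colour $i$, and that $g\supp\psi\subset\Sh(g)$. Then $x\mapsto\psi(g^{-1}x)$ is a probe with values in $[0,30]$, rooted at $0$. Its level is $|g|$ and its anchor is $g$.

\smallskip
\emph{Peripheral probes.} Let $P$ be a coset and let $b\in T$ have height $K$. Let $T_b$ be the subtree spanned by $b$ and its descendants, rooted at $b$, with edges rescaled to length $1/\Lambda$. The probe $(P,b)$ is $f_{P,i}\pi_P$ followed by the nearest point retraction onto $T_b$. Its level is $\ell(P)$ and its anchor is $a_P$. By the choice of $\Lambda$ and $K$, this probe $\phi_j$ satisfies
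\begin{equation}\label{eq.periph}
d_P(x,y)\le C\ \Rightarrow\ \delta_j(x,y)\le1,\qquad\quad x\in\supp\phi_j\ \Rightarrow\ d_P(e,x)>3E.
\end{equation}
The first implication and (R2) show that it is $1$-Lipschitz. The second and Lemma \ref{lem.shadow}(d) show that
\begin{equation}\label{eq.disjoint}
\text{distinct peripheral probes of the same colour and level have disjoint supports.}
\end{equation}

Order the probes of colour $i$ by level. Within a level, put the shadow probes first, in order of $\kappa(g)$. Break the remaining ties by any well-ordering.

\begin{lemma}
The probes of each colour form a nested family.
\end{lemma}

\begin{proof}
If $x$ is in the support of a shadow probe, then its anchor is within $D$ of $[e,x]$. If $x$ is in the support of $(P,b)$, then $P$ meets $[e,x]$, and $P$ and $x$ determine $b$. So $x$ lies in finitely many supports.

We check \eqref{eq.nested} for $j<k$. We may assume that the two supports meet, since otherwise $\phi_j$ is constant on $\supp\phi_k$.

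Suppose that $j=(P,b)$ is peripheral. By \eqref{eq.disjoint}, the level of $k$ exceeds $\ell(P)$. Lemma \ref{lem.shadow}(a) or (c) gives $d_P\le C$ on $\supp\phi_k$, and \eqref{eq.periph} applies.

Suppose that $j$ is a shadow probe with anchor $g$. If $k$ is peripheral, then $g^{-1}\supp\phi_k$ has $\rho$-diameter at most $\eps$ by (A3), which suffices. If $k$ is a shadow probe of higher level, then that level is at least $|g|+L$. By Lemma \ref{lem.shadow}(b), geodesics between points of $\supp\phi_k$ stay at $\hat d$-distance at least $L-C$ from $g$, so (A1) gives the same bound. Finally, let $k$ be a shadow probe of the same level, with anchor $h$. The two shadows meet, so $d(g,h)\le2D$. Lemma \ref{lem.bumps}(1) gives $g\ne h$. Hence $\kappa(g)<\kappa(h)$, and Lemma \ref{lem.bumps}(4) applies with $a=g^{-1}h$.
\end{proof}

\subsection{A quasiisometric embedding into a product of trees}
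Let $w_i$ be the map given by Lemma \ref{lem.assembly} for the probes of colour $i$.

\begin{theorem}\label{thm.one}
The map $(w_1,\dots,w_N)$ is a quasiisometric embedding of $G$ into a product of $N$ trees.
\end{theorem}

\begin{proof}
The map is Lipschitz by (W5). Fix $x,y\in G$. Let $\Sigma$ be the sum, over the probes of all colours, of those $\delta_j(x,y)$ that are at least $24$. By (W4), the images of $x$ and $y$ are at least $\Sigma/2$ apart. So it suffices to bound $d(x,y)$ by an affine function of $\Sigma$.

For each $P$ there is an $i$ such that the geodesic in $T$ from $f_{P,i}\pi_P(x)$ to $f_{P,i}\pi_P(y)$ has length at least $(d_P(x,y)/\lambda-\lambda)/N$. Apart from a portion of length at most $2K$, it lies in at most two of the subtrees $T_b$. So there is a uniform constant $K'\ge1$ such that, if $d_P(x,y)\ge K'$, some probe $j=(P,b)$ has $\delta_j(x,y)\ge\max(24,d_P(x,y)/K')$. Different edges of $[x,y]$ cannot lie in the same coset. Summing over these edges and using (R3), we get
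\begin{equation}\label{eq.formula}
d(x,y)\le(K'+2E)\,\hat d(x,y)+\sum_{d_P(x,y)\ge K'}d_P(x,y)\le(K'+2E)\,\hat d(x,y)+K'\Sigma.
\end{equation}

It remains to bound $\hat r=\hat d(x,y)$. We may assume that $|x|\ge|y|$, so that $|x|\ge\hat r/2$. Let $n_0\in\N$ be such that Lemma \ref{lem.bumps}(2) holds for all elements of word length at least $n_0$. Consider a multiple $t$ of $L$ with
\[|x|-(\hat r-D)/2<t\le|x|-n_0,\]
and put $g=x(t)$. Some $\psi\in\Psi_{\kappa(g)}$ has $\psi(g^{-1}x)\ge24$. By Lemmas \ref{lem.bumps}(3) and \ref{lem.sync} we have $g\supp\psi\subset\Sh(g)$, so $g$ and $\psi$ define a shadow probe $j$. If $y$ were in $\Sh(g)$, we would have $\hat r\le2(|x|-t)+D<\hat r$. So $\phi_j(y)=0$ and $\delta_j(x,y)\ge24$. Counting the possible $t$ gives
\[\Sigma\ge\frac{\hat r-D-2n_0}{2L}-1.\]
Together with \eqref{eq.formula}, this proves the theorem.
\end{proof}

\section{Proof of the main theorem part two}\label{sec.two}

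We keep the notation of Section \ref{sec.one} and prove the following.

\begin{theorem}\label{thm.two}
If $G$ has an $N$-admissible compactification, then $\bt(G)\le N$.
\end{theorem}

\subsection{Reductions}
For a pair $x,y\in G$ write $r=d(x,y)$. By Theorem \ref{thm.one} there are $c\in(0,1]$ and $r_0$ with the following property. If $r\ge r_0$, then $n=\lceil cr\rceil$ is at least $30$, and $w_i(x)$ and $w_i(y)$ are at least $14n$ apart for some $i$.

Call the pair \emph{balanced} for $i$ if $r\ge r_0$ and both tails of $w_i(x),w_i(y)$ have length at least $6n$. In that case, the first $5n$ positions of the tails form the \emph{window}.

\begin{proposition}\label{prop.label}
For each $i$, the letters can be labelled by elements of a finite set so that, for every balanced pair, the labels of $w_i(x)$ and $w_i(y)$ differ at some position in the window.
\end{proposition}

This implies Theorem \ref{thm.two}. Indeed, replacing letters by labels is a $1$-Lipschitz map to the word-tree on a finite alphabet, and it preserves the length of words. Suppose that $r\geq r_0$ and that $w_i(x),w_i(y)$ are at least $14n$ apart. If the pair is not balanced for $i$, their lengths differ by at least $2n$. If it is balanced, both labelled words have tails of length at least $n$. In both cases the labelled words are at least $2n\ge2cr$ apart.

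To prove the proposition, fix $i$ and write $w=w_i$. The \emph{anchor} of a $j$-letter is the anchor of the probe $j$.

\begin{lemma}\label{lem.local}
Let $x\ne y$. In each of the tails of $w(x),w(y)$, all letters except those of at most two blocks have their anchor within $(L+3E)r$ of $x$.
\end{lemma}

\begin{proof}
Fix one of the two words, and consider a $j$-block that meets its tail. If $\delta_j(x,y)\le1$, then by (W3) it is the first such block. This accounts for one exception, so suppose that $\delta_j(x,y)>1$.

If $j$ is a shadow probe with anchor $g$, then $\rho(g^{-1}x,g^{-1}y)>\eps$, and so $d(g,x)<Lr$ by (A2).

If $j=(P,b)$, then $d_P(x,y)>C$ by \eqref{eq.periph}. If one of $x,y$ is not in $W_P$, then $[x,y]$ passes within $2E$ of $a_P$ by (R3), and $d(x,a_P)\le3Er$ by (R5).

This leaves the probes $(P,b)$ with $x,y\in W_P$ and $d_P(x,y)>C$. They all have the same level, by Lemma \ref{lem.shadow}(c). By \eqref{eq.disjoint} and (W1), at most one of them contributes to our word.
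\end{proof}

Random labels will deal with the letters anchored near $x$. For the exceptional blocks we use deterministic labels.

\subsection{Deterministic labels}

\begin{lemma}\label{lem.code}
For each $A\in\N$, one can assign to every coset $P$ an infinite sequence $\code(P)$ on a fixed finite alphabet so that the following holds for all $n\in\N$. If $P\ne Q$ and $d(P,Q)\le An$, then $\code(P)$ and $\code(Q)$ differ within their first $n$ terms.
\end{lemma}

\begin{proof}
For $s\in\N$, let $\Gamma_s$ be the graph in which distinct cosets are adjacent if they are at distance at most $s$. Suppose that $P,Q$ are adjacent and $\ell(P)\le\ell(Q)$. Choose $u\in P$ and $v\in Q$ with $d(u,v)\le s$, and $u_0\in P$ of level $\ell(P)$. By \eqref{eq.order} and (R2),
\[d(a_Q,v)\le d_Q(e,u_0)+d_Q(u_0,u)+d_Q(u,v)\le2E+Es.\]
So $P$ meets the ball of radius $4Es$ about $a_Q$, which leaves at most exponentially many choices of $P$ for a given $Q$. Thus $\Gamma_s$ has an orientation with out-degrees at most $\alpha^s$, for a constant $\alpha\in\N$. Every finite subgraph then has a vertex of degree at most $2\alpha^s$. By greedy colouring and compactness, $\Gamma_s$ has a proper colouring with $(3\alpha)^s$ colours.

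For $k=0,1,2,\dots$, write the colour of $P$ in $\Gamma_{4A2^k}$ as a word of length $2^k$ on an alphabet of size $(3\alpha)^{4A}$. Let $\code(P)$ be the concatenation of these words. Its first $n$ terms include the whole of the $k$th word for some $k$ with $2^k>n/4$, and the lemma follows.
\end{proof}

Apply the lemma with $A\ge2E/c$, and define a label $\sigma$ on letters as follows. All letters of shadow probes receive one special symbol. Now let $j=(P,b)$, and let $(j,v)$ be the $k$th letter of a $j$-block, so that $v$ is a vertex of height $K+(k+4)\Lambda$ in $T$. Its label records:
\begin{itemize}
\item whether $k=1$, and if so the vertex $v$ itself;
\item if $k>1$, the number of $v$ in a fixed enumeration of the vertices that descend by $\Lambda$ steps from the vertex of the preceding letter;
\item the $k$th term of $\code(P)$.
\end{itemize}
The enumerations depend only on $T$. As $T$ has bounded valence, $\sigma$ takes finitely many values. Call a balanced pair \emph{critical} if the $\sigma$-labels of its two words agree throughout the window.

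\begin{lemma}\label{lem.short}
For a critical pair, every block of either word occupies fewer than $n$ positions of the window.
\end{lemma}

\begin{proof}
Suppose that a block of $w(x)$, say, occupies at least $n$ of them. Blocks of shadow probes have at most $26$ letters, so it belongs to a peripheral probe $(P,b)$. The $\sigma$-labels of the two words agree at all positions up to the end of the window. So $w(y)$ has a block of a probe $(Q,b)$ which starts at the same position, and which lists the same vertices of $T$ up to the last of the positions in question. Moreover $\code(P)$ and $\code(Q)$ agree in their first $n$ terms.

If $P=Q$, the two tails share a letter, contrary to (W2). So $P\ne Q$. Each of the two blocks has more than three letters in its tail, so both probes have $\delta_j(x,y)>1$ by (W3). By \eqref{eq.periph} and (R3), $[x,y]$ meets both $P$ and $Q$. Then $d(P,Q)\le2Er\le An$ by (R5), contradicting Lemma \ref{lem.code}.
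\end{proof}

\subsection{Random labels}

\begin{proof}[Proof of Proposition \ref{prop.label}]
Give each letter a second label, chosen independently and uniformly from $\{1,\dots,q\}$. We only need these labels to separate the critical pairs.

Let $(x,y)$ be critical. By Lemmas \ref{lem.local} and \ref{lem.short}, there are at least $5n-4n=n$ positions in the window at which the letters of both words are anchored within $(L+3E)r$ of $x$. Choose $n$ such positions, and let $A_{x,y}$ be the event that the second labels of the two words agree at all of them. By (W1) and (W2) the $2n$ letters involved are distinct, so
\[\Pr(A_{x,y})=q^{-n}\le q^{-cr}.\]

Balls in $G$ grow at most exponentially. So there is a $\beta\ge1$, independent of $q$, such that each letter is involved in at most $\beta^r$ events $A_{x,y}$ with $d(x,y)=r$. Give such an event the weight $z(A_{x,y})=(4\beta)^{-r}$. The events involving a given letter then have total weight at most $\sum_{r\ge1}4^{-r}=1/3$, so the product of $1-z$ over them is at least $2/3$. Since $A_{x,y}$ involves $2n\le2r$ letters,
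\[z(A_{x,y})\prod_{A'}(1-z(A'))\ge(4\beta)^{-r}(2/3)^{2r}=(9\beta)^{-r},\]
where $A'$ runs over the other events that share a letter with $A_{x,y}$. If $q^c\ge9\beta$, then Lemma \ref{lem.lll} gives second labels for which no $A_{x,y}$ occurs. Together with $\sigma$, they form the required labelling.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.trees}]
A product of $n$ trees has asymptotic dimension at most $n$, and peripheral subgroups are undistorted \cite[Lemma 4.15]{DS}. Hence $\bt(G)\ge\max(\asdim(G),m)$.

Proposition \ref{prop.blowup} and Theorem \ref{thm.two} now give part (1). Proposition \ref{prop.bowditch} and Theorem \ref{thm.two} give
\[\bt(G)\le\max(m,\dim\partial G+1).\]
By Proposition \ref{prop.dim}, we have $\dim\partial G+1\le\asdim(G)$ if $m<\asdim(G)$, and $\dim\partial G+1\le\asdim(G)+1$ in every case. Parts (2) and (3) follow.

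For arbitrary trees, drop the bound on the valence of $T$ from (A3). The proof of Proposition \ref{prop.bowditch} applies with a regular tree of infinite valence, and the argument above goes through with Theorem \ref{thm.one} in place of Theorem \ref{thm.two}.
\end{proof}

\end{document}
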